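\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\U}{\mathcal{U}^{\imath}}
\newcommand{\Ud}{\dot{\mathcal{U}}^{\imath}}
\newcommand{\bU}{\dot{\mathbf{U}}^{\imath}}
\newcommand{\NB}{\mathcal{NB}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\hT}{\widehat{\Theta}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\bT}{\overline{\Theta}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}

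\begin{document}

\title[Categorification of the relative braid group action]{Categorification of the relative braid group action for iquantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define Rickard complexes for categorified quasi-split iquantum groups of symmetric type in which no node is adjacent to its image under the diagram involution. We prove that they induce derived equivalences and satisfy the relative braid relations.
\end{abstract}

\maketitle

\section{Introduction}

An iquantum group is a coideal subalgebra of a quantum group that deforms the fixed points of an involution. The quasi-split ones are attached to a Dynkin diagram with an involution $\tau$. Quantum groups themselves arise when $\tau$ exchanges two copies of a diagram. Taking $\tau=\mathrm{id}$ gives, among others, the nonstandard deformation $U'_q(\mathfrak{so}_n)$ and the $q$-Onsager algebra.

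Extending \cite{BSWW}, Brundan, Wang and Webster constructed a 2-category $\U$ that categorifies these algebras in all symmetric types \cite{BWW3}. Two orthogonal nodes exchanged by $\tau$ contribute a copy of categorified $\mathfrak{sl}_2$. A node fixed by $\tau$ contributes something new, the \emph{nil-Brauer category} $\NB_t$ of \cite{BWW1,BWW2}, which has one self-adjoint generator $B$ and depends on a parity $t\in\{0,1\}$. This category acts on singular Soergel bimodules of type $D$ \cite{BBE} and in representation theories of Brauer type \cite{BSW,GRSW}.

Much of the usefulness of categorified quantum groups comes from two theorems. Chuang and Rouquier lifted each simple reflection to a derived equivalence, given by a \emph{Rickard complex} \cite{CR}, and Cautis and Kamnitzer proved that these complexes satisfy the braid relations in simply-laced type \cite{CK}. Iquantum groups have braid symmetries too, governed by the \emph{relative braid group} \cite{KP,LW,WZ1}. Wang and Zhang \cite{WZ2} showed that the generator attached to a fixed node acts on integrable modules, up to normalization, by
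\begin{equation}\label{eq:ti}
\mathsf{t}_i1_\lambda=\sum_{r\ge0}(-q)^r\,b_i^{(t+2r)}1_\lambda .
\end{equation}
Here $t$ is the parity of $\lambda$ at $i$, and the $b_i^{(n)}$ are the idivided powers. This raises the problem of lifting the relative braid group action to $\U$. The argument of \cite{CR} does not apply at a fixed node. It proceeds by induction from an extremal weight space, and $\NB_t$ has no raising or lowering operators.

We solve this problem for every symmetric Cartan matrix such that no node $i$ is adjacent to $\tau i$. This includes all split symmetric types, and all quasi-split types $ADE$ except $A_{2n}$ with $\tau\neq\mathrm{id}$. The ground field $\Bbbk$ has characteristic different from $2$.

\subsection{Categorifying $\mathsf{t}_i$}

The indecomposable objects $B^{(n)}$ of $\NB_t$ lift the idivided powers. Up to isomorphism there is a unique complex
\[
\Theta=\big(B^{(t)}\longrightarrow B^{(t+2)}\la1\ra\longrightarrow B^{(t+4)}\la2\ra\longrightarrow\cdots\big)
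\]
that starts in degree zero and has nonzero differentials. A module category is \emph{integrable} if each of its objects is killed by $B^{(n)}$ for $n\gg0$.

\begin{thm}\label{thm:A}
Let $\cV$ be an integrable module category over $\NB_t$. Then $\Theta$ induces an autoequivalence of the homotopy category $K^b(\cV)$. If $\cV$ is abelian, it induces a perverse autoequivalence of $D^b(\cV)$.
\end{thm}

Integrability is automatic for ungraded categories with finite-dimensional morphism spaces (Proposition~\ref{prop:int}).

\subsection{The relative braid relations}

In $\U$, we attach to a fixed node $i$ the complex $\Theta_i=\Theta$, and to any other node the usual Rickard complex $\Theta_i$. Let $m_{ij}$ be the Coxeter matrix of the relative Weyl group, and let $\Ud$ be the Karoubi envelope of $\U$.

\begin{thm}\label{thm:B}
Whenever $m_{ij}<\infty$, there is a homotopy equivalence
\[
\underbrace{\Theta_i\Theta_j\Theta_i\cdots}_{m_{ij}}\one_\lambda\;\simeq\;\underbrace{\Theta_j\Theta_i\Theta_j\cdots}_{m_{ij}}\one_\lambda
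\]
of complexes in $\Ud$. Consequently, for every integrable 2-representation $\cV$, the $\Theta_i$ define a homomorphism from the relative braid group to the group of isomorphism classes of autoequivalences of $K^b(\cV)$.
\end{thm}

The new relations are those involving a fixed node. They have length $2$, $3$ or $4$.

\subsection{Compatibility with the internal action}

Our main tool is an idea of Abram, Lamberto-Egan, Lauda and Rose \cite{ALLR}. They lift Lusztig's automorphisms to the categorified quantum group by replacing each $q$-commutator with a two-term complex whose differential is a crossing. The corresponding complex in $\U$ is
\[
R_{ij}=\big(B_iB_j\longrightarrow B_jB_i\la1\ra\big),\qquad a_{ij}=-1,
\]
in degrees $0$ and $1$. Write $\{1\}=\la1\ra[-1]$ for the shift that categorifies $-q$.

\begin{thm}\label{thm:C}
Suppose that the Cartan matrix is simply-laced and that $\tau i=i$. There is a 2-autoequivalence $\cT_i$ of $K^b(\Ud)$ with natural homotopy equivalences $\Theta_iX\simeq\cT_i(X)\Theta_i$. It satisfies
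\[
\cT_i(B_j\one_\lambda)\simeq
\begin{cases}
R_{ji}\one_{r_i\lambda}\{\lambda_i-1\}&\text{if }a_{ij}=-1,\\
B_j\one_{r_i\lambda}&\text{otherwise.}
\end{cases}
\]
These autoequivalences satisfy the braid relations up to isomorphism.
\end{thm}

For quantum groups, one can obtain the internal action by conjugating with a Rickard complex already known to be invertible \cite{Mc,Ve}. We argue in the opposite direction. We adjoin a neighbouring node, with generator $C$, and first show that moving $C$ past $\Theta$ produces the two-term complex. If $\bT$ is the dual complex, it follows that $\bT\Theta C\simeq C\bT\Theta$. The left side is built from the objects $B^{(n)}C$ and the right side from the objects $CB^{(n)}$. These agree only for $n=0$, which forces $\bT\Theta\simeq\one$.

\subsection{Earlier work and remaining cases}

When $\tau$ exchanges two copies of a simply-laced diagram, the braid group action is that of \cite{CR,CK}. From \cite{CK} we take the use of Gaussian elimination and the plan of deducing a braid relation from an intertwining relation. Bodish, Elias and Rose \cite{BER} obtained a braiding related to \eqref{eq:ti} by making type $A$ Rickard complexes equivariant, in a setting different from $\U$. We know of no earlier Rickard complex for general nil-Brauer actions.

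We do not treat nodes with $a_{i,\tau i}=-1$, nonsymmetric Cartan matrices, or higher coherences among the braid relations.

\section{The iquantum group and its braid symmetries}

\subsection{Satake datum}\label{sec:satake}

Fix a symmetric generalized Cartan matrix $(a_{ij})_{i,j\in I}$ with $I$ finite, and an involution $\tau$ of $I$ preserving it. We assume that
\[
a_{i,\tau i}\in\{0,2\}\qquad\text{for all }i\in I.
\]
We call $i$ \emph{fixed} if $\tau i=i$, and \emph{free} otherwise. Let $X$ be a weight lattice with a compatible action of $\tau$, and put $X^\imath=X/(1+\tau)X$. For $\lambda\in X^\imath$ and $i$ free, set $\lambda_i=\la h_i-h_{\tau i},\lambda\ra\in\Z$. For $i$ fixed, let $\lambda_i\in\{0,1\}$ be the parity of $\la h_i,\lambda\ra$. All congruences below are modulo $2$.

The relative Weyl group has one Coxeter generator for each $\tau$-orbit, namely $r_i=s_i$ for $i$ fixed and $r_i=s_is_{\tau i}$ for $i$ free. In both cases $r_i\lambda=\lambda-\lambda_i\alpha_i$. Let $i,j$ lie in different orbits. Up to exchanging $i$ with $j$, or $j$ with $\tau j$, the order $m_{ij}$ of $r_ir_j$ is finite in exactly these cases:
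\begin{itemize}
\item $m_{ij}=2$ if $a_{ij}=a_{\tau i,j}=0$;
\item $m_{ij}=3$ if $a_{ij}=-1$, and either both nodes are fixed, or both are free and $a_{\tau i,j}=0$;
\item $m_{ij}=4$ if $a_{ij}=-1$, $i$ is free and $j$ is fixed.
\end{itemize}
The relative braid group is the associated Artin group.

\subsection{The idempotented iquantum group}\label{sec:iqg}

The $\Q(q)$-algebra $\bU$ is generated by idempotents $1_\lambda$ for $\lambda\in X^\imath$ and elements $b_i1_\lambda=1_{\lambda-\alpha_i}b_i$. Divided powers are defined by $b_i^{(0)}=1$ and
\begin{equation}\label{eq:rec}
b_ib_i^{(n)}=[n+1]\,b_i^{(n+1)}+\epsilon_n[n]\,b_i^{(n-1)}
\end{equation}
in weight $\lambda$. Here $\epsilon_n=1$ if $i$ is fixed and $n\equiv\lambda_i$, and $\epsilon_n=0$ otherwise. Negative divided powers are zero. For $j\notin\{i,\tau i\}$, the Serre relations \cite{CLW} include
\begin{equation}\label{eq:serre}
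b_ib_j=b_jb_i\quad(a_{ij}=0),\qquad
b_ib_jb_i=b_i^{(2)}b_j+b_jb_i^{(2)}\quad(a_{ij}=-1).
\end{equation}
In Appendix~\ref{sec:app} we deduce that, for $a_{ij}=-1$ and $n\ge0$,
\begin{equation}\label{eq:bcb}
b_i^{(n)}b_jb_i=b_jb_i^{(n+1)}+[n]\,b_i^{(n+1)}b_j+\epsilon_n[n-1]\,b_i^{(n-1)}b_j ,
\end{equation}
where $\epsilon_n$ refers to the weight on the far left.

The filtration of $\bU1_\lambda$ by word length has associated graded space $\mathbf{U}^-$, the negative half of the quantum group, with $b_i$ going to the generator $f_i$ \cite{Ko}. We call the leading term of an element its \emph{symbol}. Recall that $\mathbf{U}^-$ is a domain, and that $f_i^nf_j$ and $f_jf_i^n$ are linearly independent if $a_{ij}=-1$ and $n\ge1$.

\section{The categorified iquantum group}

The shift $\la1\ra$ categorifies $q$, and $\HOM(X,Y)=\bigoplus_k\Hom(X,Y\la k\ra)$. For $f\in\mathbb{N}[q^{\pm1}]$ we write $fX$ for the corresponding sum of shifts of $X$. Module categories and 2-representations are additive and idempotent complete. They may be ungraded, in which case shifts are ignored.

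\subsection{The rank one categories}\label{sec:rank1}

The monoidal category $\NB_t$ \cite{BWW1} is generated by an object $B$, a dot $x$ of degree $2$, a crossing $\psi$ of degree $-2$, and a cup and cap of degree $0$. The relations are
\begin{gather*}
\psi^2=0,\qquad \psi_1\psi_2\psi_1=\psi_2\psi_1\psi_2,\qquad x_1\psi-\psi x_2=1-{\cup}{\cap},\\
{\cap}{\cup}=t,\qquad {\cap}\psi=0,\qquad {\cap}x_1=-{\cap}x_2,\\
({\cap}B)(B{\cup})=1=(B{\cap})({\cup}B),\qquad ({\cap}B)(B\psi)=(B{\cap})(\psi B).
\end{gather*}
We use the same symbol for its closure under shifts, sums and summands. The following is proved in \cite{BWW2}.
\begin{itemize}
\item[(N)] Up to shift, the indecomposable objects are $B^{(n)}$ for $n\ge0$. They satisfy \eqref{eq:rec} with $\lambda_i=t$, and $BB^{(n)}\cong B^{(n)}B$. The space $\HOM(B^{(n)},B^{(m)})$ is zero if $m\not\equiv n$. If $|m-n|=2k$, its lowest degree is $k(2k-1)$ when $n\equiv t$ and $k(2k+1)$ otherwise, and it is one-dimensional in that degree.
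\end{itemize}
For the Karoubi envelope of categorified $\mathfrak{sl}_2$ we use the following \cite{La}.
\begin{itemize}
\item[(S)] Up to shift, the indecomposables are $E^{(a)}F^{(b)}\one_n$ for $n\le b-a$ and $F^{(b)}E^{(a)}\one_n$ for $n\ge b-a$, the two being isomorphic when $n=b-a$. They satisfy $\dim_q\HOM(P,Q)\in\delta_{PQ}+q\mathbb{N}[[q]]$. If $n=b-a$, then
\[
E^{(a)}F^{(b+1)}\one_{n+2}\cong F^{(b+1)}E^{(a)}\one_{n+2}\oplus F^{(b)}E^{(a-1)}\one_{n+2},
\]
and $\HOM(E^{(a)}F^{(b)}\one_n,E^{(a+k)}F^{(b+k)}\one_n)$ has lowest degree $k^2$ and is one-dimensional there.
\end{itemize}

\subsection{The 2-category $\U$}

The 2-category $\U$ of \cite{BWW3}, taken with their geometric parameters, has objects $\lambda\in X^\imath$ and generating 1-morphisms $B_i\one_\lambda\colon\lambda\to\lambda-\alpha_i$. It has dots $x$ of degree $2$ and crossings $\psi_{ij}\colon B_iB_j\to B_jB_i\la-a_{ij}\ra$. It also has cups and caps between $\one_\lambda$ and $B_{\tau i}B_i\one_\lambda$, of degree $0$ for $i$ fixed and $1-\lambda_i$ for $i$ free. These make $B_i$ and $B_{\tau i}$ biadjoint up to shift.

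We need only four further properties. The first two come from the defining relations. The last two are the non-degeneracy and categorification theorems of \cite{BWW3}.
\begin{itemize}
\item[(U1)] Suitably normalized, the generators with labels in $\{i,\tau i\}$ satisfy the relations of $\NB_{\lambda_i}$ if $i$ is fixed. If $i$ is free, they satisfy those of categorified $\mathfrak{sl}_2$, with $F=B_i$, $E=B_{\tau i}$ and $n=\lambda_i$.
\item[(U2)] If $a_{ij}=-1$, then $\psi_{ji}\psi_{ij}$ is a linear combination of the dots on the two strands, with both coefficients nonzero.
\item[(U3)] There is a series $\rho\in1+q\mathbb{N}[[q]]$ such that, for words $W,W'$ in the $B_i$ with the same source and target,
\[
\dim_q\HOM(W,W')=\rho\sum_\pi\frac{q^{\deg\pi}}{(1-q^2)^{|\pi|}}.
\]
Here $\pi$ runs over the matchings of the letters that pair equal letters of different words, or letters $i,\tau i$ of the same word. The number of pairs is $|\pi|$. The integer $\deg\pi$ is the degree of an undotted diagram for $\pi$ with the fewest crossings and at most one critical point on each strand. The same formula, with a different $\rho$, holds in the rank one categories.
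\item[(U4)] The split Grothendieck ring of $\Ud$ is an integral form of $\bU$, with $[B_i\one_\lambda]=b_i1_\lambda$.
\end{itemize}
By (U3), the $\Hom$-categories of $\Ud$ are Krull--Schmidt. Hence \eqref{eq:serre} and \eqref{eq:bcb} lift to isomorphisms. A 2-representation is \emph{integrable} if each object is killed by $B_i^{(n)}$ for all $i$ and $n\gg0$.

\subsection{Minimal complexes}

We use cochain complexes, and $K^+$ denotes the homotopy category of complexes bounded below. A complex is \emph{minimal} if no component of its differential between indecomposables is invertible. By Gaussian elimination, each complex bounded below is homotopy equivalent to a minimal one. This \emph{minimal model} is unique up to isomorphism.

Let $P$ be indecomposable with $\Hom(P,P)=\Bbbk$. Define $\m_P(X)$ to be the quotient of $\HOM(P,X)$ by the span of the homogeneous maps that are not split injective. This is an additive functor, and each summand $P\la k\ra$ of $X$ contributes a line in degree $-k$. For a complex $K$, the cohomology of $\m_P(K)$ records the copies of $P$ in the minimal model.

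\begin{lem}\label{lem:strand}
Let $C=B_j$ with $j\notin\{i,\tau i\}$, and let $P,Q$ be indecomposables in the rank one category of $i$ with the same source and target.
\begin{enumerate}
\item The graded dimensions of $\HOM(P,Q)$, $\HOM(PC,QC)$ and $\HOM(CP,CQ)$ in $\Ud$ have the same lowest term as that of $\HOM(P,Q)$ in rank one.
\item For $X$ in the rank one category, $\m_P(X)\cong\m_{PC}(XC)\cong\m_{CP}(CX)$ naturally. The dot on $C$ acts as zero on these spaces.
\item Let $i$ be free, $j$ fixed and $a_{ij}=-1$. The graded dimensions of the morphism spaces between the objects $E^{(a)}CF^{(b)}\one_\lambda$ have the same lowest terms as those between the objects $E^{(a)}F^{(b)}\one_{\lambda_i-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We compare graded dimensions for words by (U3), up to a common factor in $1+q\Z[[q]]$, and extend by linearity. In (1), the $j$-strand crosses nothing, so the matchings and their degrees are those of rank one.

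By (1), composition with $C$ takes distinct indecomposables to distinct indecomposables. This gives the isomorphisms in (2). By the interchange law, the dot on $C$ acts through a positive degree endomorphism of $PC$ or $CP$, hence as zero.

In (3), the $j$-strand does not change $\lambda_i$. It crosses each cup and each cap once, and nothing else. So it raises the degree of every cup and cap by one, which is also the effect of lowering the weight by one.
\end{proof}

We will often use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that two complexes have the same terms, that the morphism spaces between consecutive terms are one-dimensional, and that the differentials between them are all nonzero. Then the complexes are isomorphic, by rescaling the terms.
\end{itemize}

\subsection{Symmetries}

The rank one categories are preserved, up to signs on generators, by reflecting diagrams in either axis \cite{BWW1,La}. We use (U4) only through the facts in Section~\ref{sec:iqg}. Everything we assume is therefore unchanged if we reverse horizontal composition and negate weights. It is also unchanged if we reverse vertical composition and negate shifts. So each statement below has two companions with the same proof, which we call its \emph{mirror} and its \emph{flip}.

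\section{Defining the Rickard complexes $\Theta_i$}

\subsection{The complexes}

Fix $i$ and $\lambda$, and write $B=B_i$. For $r\ge0$ put
\[
T_r=\begin{cases}
B^{(b)}\one_\lambda,\quad b=\lambda_i+2r,&\text{if $i$ is fixed,}\\
E^{(a)}F^{(b)}\one_\lambda,\quad b-a=\lambda_i,\ \min(a,b)=r,&\text{if $i$ is free.}
\end{cases}
\]
By (N) and (S), in rank one there is a nonzero map $d\colon T_r\to T_{r+1}\la1\ra$, unique up to a scalar. There is no nonzero map $T_r\to T_{r+2}\la2\ra$, so $d^2=0$.

\begin{defn}
Let $\Theta_i\one_\lambda\colon\lambda\to r_i\lambda$ be the complex with $T_r\la r\ra$ in degree $r$ and differential $d$. Let $\bT_i\one_\lambda$ be its flip, which has $T_r\la-r\ra$ in degree $-r$.
\end{defn}

By $(*)$, the complex $\Theta_i$ is isomorphic to its mirror and to $\Theta_{\tau i}$.

Formulas are simpler if we allow a formal overall shift $\{s\}$ with $s\in\frac12\Z$. These shifts add under composition, and $X\{s\}\simeq Y\{s'\}$ means that $s-s'\in\Z$ and $X\{s-s'\}\simeq Y$. We set
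\[
\hT_i\one_\lambda=\Theta_i\one_\lambda\{|\lambda_i|/2\},\qquad \hR_{ij}=R_{ij}\{-1/2\},
\]
where the differential of $R_{ij}$ is $\psi_{ij}$. A term of $\hT_i$ with $k$ strands then carries the shift $\{k/2\}$.

\subsection{Composing $\Theta_i$ with $B_i$}\label{sec:G}

With $a,b$ as in $T_r$, put $G_r=B^{(b+1)}$ if $i$ is fixed, and $G_r=F^{(b+1)}E^{(a)}$ if $i$ is free. Put $G_{-1}=\one$ if $i$ is fixed and $T_0=B$, and $G_{-1}=E^{(a-1)}$ if $i$ is free and $T_0=E^{(a)}$ with $a\geq1$. Otherwise put $G_{-1}=0$.

By (N) and (S), the summands of the terms of $\Theta_iB$ are as follows. For $r\ge0$, the object $G_r$ has multiplicity $[b+1]$ in $T_rB$ and $[b+2]$ in $T_{r+1}B$. The object $G_{-1}$, if nonzero, occurs once, in $T_0B$. There are no other summands. Let
\[
U_r=\m_{G_r}(T_rB),\qquad V_r=\m_{G_r}(T_{r+1}B).
\]
The dot on the last strand makes these into $\Bbbk[x]$-modules, and $dB$ is a module map.

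\begin{lem}\label{lem:UV}
The modules $U_r$ and $V_r$ are cyclic, and $dB\colon U_r\to V_r$ is injective.
\end{lem}

\begin{proof}
We first treat $U_r$. Maps factoring through $B^{b-1}$ act as zero on $\m_{B^{(b+1)}}(B^{b+1})$. So this space is a graded module of dimension $(b+1)!$ over the nilHecke algebra on $b+1$ strands. Such a module is the coinvariant algebra, on which the $b$-th power of the last dot is nonzero. Hence the endomorphism $x^b$ of $B^{(b)}B$ has an invertible component $B^{(b+1)}\to B^{(b+1)}$. Composing with $E^{(a)}$ if $i$ is free, we get $x^b\neq0$ on $U_r$. Thus $U_r$ is cyclic. If $i$ is free, the same argument applies to $V_r$.

Next we prove injectivity. Adjunction gives an isomorphism $\HOM(Y,G_rB_{\tau i})\to\HOM(YB,G_r)$, natural in $Y$. If $i$ is fixed, it has degree $0$ and $G_rB\cong[b+2]T_{r+1}$. If $i$ is free, it has degree $a-b-1$ and $G_rE\cong[a+1]T_{r+1}$. In both cases, $\HOM(T_rB,G_r)$ has lowest degree $-b$, and every map of that degree factors through $dB$. The projection onto the summand $G_r\la-b\ra$ is such a map. So $dB$ is nonzero on the degree $b$ part of $U_r$. That part is the socle, so $dB$ is injective.

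It remains to treat $V_r$ for fixed $i$. Let $v\in V_r$ be a nonzero vector of the lowest degree $-b-1$. The image of $U_r$ is the sum of all the other degrees, so it suffices to show that $xv\ne0$.

Suppose that $b\ge1$, and let $d'\colon T_{r+1}\to T_r\la1\ra$ be nonzero. By the flip of the adjunction argument, the split inclusion $G_r\to T_rB$ of degree $-b$ factors through $d'B$. So $d'B$ sends $v$ to a generator of $U_r$, and $xv\ne0$.

Suppose that $b=0$, so that $t=0$. The relations give ${\cap}x_2\psi=-{\cap}x_1\psi=-{\cap}$. Hence
\[
(B{\cap})\,x_3\,(B\psi)({\cup}B)=-1_B .
\]
So $x_3$ is nonzero on $\m_B(B^3)\cong[2]V_0$, and again $xv\neq0$.
\end{proof}

In particular $dB$, and by the mirror statement $Bd$, has an invertible component. It follows that $d$, $B_jd$ and $dB_j$ are nonzero in $\Ud$ for all $j\notin\{i,\tau i\}$. Taking cokernels in the lemma gives the following.

\begin{cor}\label{cor:TB}
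Let $i$ be fixed and $t=\lambda_i$. The minimal models of $\Theta_iB$ and $B\Theta_i$ both have the term $B^{(t+2r-1)}\la t+3r-1\ra$ in degree $r\ge0$.
\end{cor}

\section{Proof that $\Theta_i$ induces the two-term complexes}

In this section $j\notin\{i,\tau i\}$, $B=B_i$ and $C=B_j$.

\subsection{Orthogonal nodes}

\begin{prop}\label{prop:orth}
If $a_{ij}=a_{\tau i,j}=0$, then $\Theta_iC\cong C\Theta_i$.
\end{prop}

\begin{proof}
The terms agree by \eqref{eq:serre}, and the differentials are nonzero. Apply Lemma~\ref{lem:strand}(1) and $(*)$.
\end{proof}

\subsection{Adjacent nodes}

\begin{prop}\label{prop:terms}
Let $a_{ij}=-1$.
\begin{enumerate}
\item If $i$ is fixed, or if $a_{\tau i,j}=0$, the minimal model of $\hT_i\hR_{ij}\one_\lambda$ has the same terms as $C\hT_i\one_\lambda$.
\item If $i$ is free and $j$ is fixed, its terms are $E^{(a)}CF^{(b)}\one_\lambda\{(a+b)/2\}$ for $a,b\ge0$ with $b-a=\lambda_i-1$.
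\end{enumerate}
\end{prop}

\begin{proof}
We use the notation of Section~\ref{sec:G} in the weight $\mu=\lambda-\alpha_i-\alpha_j$. Put $Z_r=CB^{(b+1)}$ if $i$ is fixed, and $Z_r=E^{(a)}CF^{(b+1)}$ if $i$ is free.

We have $\mu_i=1-\lambda_i$ if $i$ is fixed. If $a_{\tau i,j}=0$, then $\mu_i=\lambda_i-1$ and $C$ commutes with $E$. In case (2), $\mu_i=\lambda_i-2$. So the objects $Z_r$, together with $G_{-1}C$ if it is nonzero, are exactly those in the statement. By Lemma~\ref{lem:strand} they are indecomposable and pairwise distinct. No $Z_r$ is a shift of any $G_sC$, because their symbols are not proportional.

The complex $\Theta_iR_{ij}$ is built from the objects $T_rBC\{r\}$ and $T_rCB\{r+1\}$. We have already decomposed the first kind. By \eqref{eq:bcb} and (S), the summands of the second kind are as follows. The object $Z_r$ occurs once, in $T_rCB$. For $r\ge0$, the object $G_rC$ has multiplicity $[b]$ in $T_rCB$ and $[b+1]$ in $T_{r+1}CB$.

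Each of $Z_r$ and $G_{-1}C$ occurs only once in the whole complex, so it survives in the minimal model, with the stated shift. It remains to show that $G_rC$ does not survive for $r\geq0$. Its multiplicity complex is the total complex of a commutative square
\[
\begin{CD}
U_r@>{dB}>>V_r\\
@V{\psi_{ij}}VV@VV{\psi_{ij}}V\\
U'@>>>V'
\end{CD}
\qquad\qquad \dim U'=b,\quad\dim V'=b+1 .
\]
By (U2) and Lemma~\ref{lem:strand}(2), the composite $\psi_{ji}\psi_{ij}$ acts on the top row as a nonzero multiple of $x$. So the kernel of each vertical map lies in $\ker x$, which is a line by Lemma~\ref{lem:UV}. Counting dimensions, each vertical map is surjective with kernel equal to that line. The map $dB$ is injective and commutes with $x$, so it identifies the two kernels. Hence the total complex is exact.
\end{proof}

\begin{prop}\label{prop:fixed}
If $i$ is fixed and $a_{ij}=-1$, then
\[
\hT_i\hR_{ij}\simeq C\hT_i\qquad\text{and}\qquad\hR_{ji}\hT_i\simeq\hT_iC .
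\]
\end{prop}

\begin{proof}
The second statement is the mirror of the first. Let $K$ be the minimal model of $\Theta_iR_{ij}$, and let $t$ be the parity to the left of $C$. In degree $r+1$, the complex $K$ has a shift of $CB^{(b+1)}$, where $b=t+2r$. If $t=1$ it also has $C$ in degree $0$. By Proposition~\ref{prop:terms}, Lemma~\ref{lem:strand}(1) and $(*)$, it suffices to show that no differential of $K$ vanishes.

Suppose that the differential leaving degree $r+1$ vanishes, where $r\ge0$. Then the part $K'$ of $K$ in degrees at most $r+1$ is a direct summand. By the mirror of \eqref{eq:bcb}, the object $CB^{(b+2)}$ occurs in $BK'$ in degree $r+1$ and in no other degree. So it occurs in degree $r+1$ of the minimal model of $BK$.

On the other hand, $BK\simeq(B\Theta_i)R_{ij}$. By Corollary~\ref{cor:TB}, this is equivalent to a complex whose term in degree $r+1$ is a sum of shifts of $B^{(b+1)}BC$ and $B^{(b-1)}CB$. Neither contains $CB^{(b+2)}$, which is a contradiction.

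Now suppose that $t=1$ and that the differential leaving degree $0$ vanishes. Then there is a nonzero chain map $C\to\Theta_iR_{ij}$. By (U3), its component $C\to BBC$ is a multiple of ${\cup}C$. So $(B\psi_{ij})({\cup}C)=0$. This map corresponds to $\psi_{ij}$ under adjunction, and $\psi_{ij}\neq0$ by the previous proof. This is again a contradiction.
\end{proof}

\section{Proof that $\Theta_i$ is invertible}

\subsection{Nil-Brauer actions}

For $N\not\equiv t$, let $\cI_N\subset\NB_t$ be the ideal of maps factoring through sums of shifts of the $B^{(n)}$ with $n\ge N$. By \eqref{eq:rec} it is a two-sided tensor ideal. In the quotient, $\Theta$ and $\bT$ are bounded.

\begin{prop}\label{prop:inv}
For $N>t$ with $N\not\equiv t$, we have $\bT\Theta\simeq\one\simeq\Theta\bT$ in $K^b(\NB_t/\cI_N)$.
\end{prop}

\begin{proof}
Take $\U$ of type $A_2$ with $\tau=\mathrm{id}$ and nodes $i,j$. Let $\mathcal{B}$ be the category of sums of shifts of the objects $B^{(n)}C\one_\lambda$ and $CB^{(n)}\one_\lambda$ with $\lambda_i=t$. By \eqref{eq:rec}, \eqref{eq:bcb} and their mirrors, $\NB_{1-t}$ acts on $\mathcal{B}$ on the left and $\NB_t$ acts on the right.

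The same formulas show that both actions preserve the sums of shifts of
\[
B^{(n)}C\quad(n\ge N+1),\qquad CB^{(n)}\quad(n\ge N).
\]
Let $\overline{\mathcal{B}}$ be the quotient by these objects. Every indecomposable of $\mathcal{B}$ is a shifted summand of some $B^rCB^s$, and $B^{(n)}$ commutes with $B$ up to isomorphism. So the actions on $\overline{\mathcal{B}}$ factor through $\NB_{1-t}/\cI_{N+1}$ and $\NB_t/\cI_N$. The functors $\m_P$ for the remaining indecomposables descend to $\overline{\mathcal{B}}$.

We use the second equivalence of Proposition~\ref{prop:fixed} and the flip of the first. With parity $t$ on the right, they read
\[
\Theta C\simeq R_{ji}\Theta\{t-1\},\qquad \bT R_{ji}\{t-1\}\simeq C\bT .
\]
Together they give $\bT\Theta C\simeq C\bT\Theta$ in $K^b(\overline{\mathcal{B}})$. For $1\le n<N$, the object $CB^{(n)}$ occurs in no term of $\bT\Theta C$. Therefore
\[
\m_{B^{(n)}}(\bT\Theta)\cong\m_{CB^{(n)}}(C\bT\Theta)\simeq\m_{CB^{(n)}}(\bT\Theta C)=0 .
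\]
So the minimal model of $\bT\Theta$ contains only shifts of $\one$. The products $T_rT_s$ with $(r,s)\ne(0,0)$ lie in $\cI_{t+1}$, so they do not contain $\one$. The product $T_0T_0$ is $\one$ or $\one\oplus[2]B^{(2)}$. Hence $\bT\Theta\simeq\one$. The other equivalence is its mirror.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\cV_r\subset\cV$ consist of the objects killed by $B^{(t+2r+1)}$, and put $\cV_{-1}=0$. Then $\cV_r$ is a module category over $\NB_t/\cI_{t+2r+1}$, and $K^b(\cV)$ is the union of the full subcategories $K^b(\cV_r)$. So $\Theta$ is an autoequivalence by Proposition~\ref{prop:inv}.

Let $\cV$ be abelian. The functor $B$ is self-adjoint, hence exact. So the $\cV_r$ are Serre subcategories, and $\Theta$ and $\bT$ preserve acyclic complexes. Thus $\Theta$ descends to an autoequivalence of $D^b(\cV)$. We claim that
\begin{equation}\label{eq:perv}
H^s(\Theta M)\in\cV_{r-1}\qquad\text{for }M\in\cV_r,\ s\ne r .
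\end{equation}
Together with its flip, this shows that $\Theta[r]$ induces an autoequivalence of $\cV_r/\cV_{r-1}$, which is what perversity means.

The claim is clear for $r=0$. Let $r\ge1$ and $n=t+2r$, and work modulo $\cI_{n+1}$. The terms of $B^{(n)}\Theta$ lie in $\cI_{n-1}$, so by parity they are sums of shifts of one indecomposable. Let $K$ be the minimal model. Since $\Theta$ is invertible, $\HOM(K,K[s])=0$ for $s\ne0$. If $K$ had more than one term, a map from its first term to its last with an invertible component would contradict this. So $K$ lies in one degree.

The inclusion of the last term of $\Theta$ shows that $\HOM(B^{(n)},\Theta[r])\ne0$. By induction from \eqref{eq:rec}, the object $B^{(n)}$ is self-adjoint. So $\HOM(\one,K[r])\ne0$, and $K$ lies in degree $r$. Thus $B^{(n)}$ kills $H^s(\Theta M)$ for $s\neq r$. So does $B^{(n-1)}$, being a summand of $BB^{(n)}$ up to shift. This proves \eqref{eq:perv}.
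\end{proof}

\begin{prop}\label{prop:int}
An ungraded $\NB_t$-module category with finite-dimensional morphism spaces is integrable.
\end{prop}

\begin{proof}
The dot on $BM$ satisfies a monic polynomial $f$ of some degree $n\ge1$. The element $f(x_{n+1})$ generates the unit ideal of the nilHecke algebra on $n+1$ strands, whose relations hold on $B^{n+1}$ modulo maps factoring through $B^{n-1}$. So $B^{n+1}M$ is a summand of $(B^{n-1}M)^{\oplus c}$ for some $c\geq1$. Hence $B^kM$ has $O(c^{k/2})$ indecomposable summands. For $N\not\equiv t$, the object $B^2B^{(N)}$ contains $(N+1)^2$ copies of $B^{(N)}$. So $B^{(N)}M=0$ once $(N+1)^2>c$.
\end{proof}

\subsection{Cancellation in $\Ud$}

The 2-category $\Ud$ is not integrable over itself, but $\Theta_i$ can still be cancelled there.

\begin{prop}\label{prop:ff}
For every $i$, left and right composition with $\Theta_i$ are fully faithful on the $\Hom$-categories of $K^+(\Ud)$.
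\end{prop}

\begin{proof}
We treat left composition. For fixed $i$ we use the ideals $\cI_N$ above.

For free $i$, let $\cI_N$ be the ideal of categorified $\mathfrak{sl}_2$ generated by the identities of the $\one_n$ with $|n|\ge N$. The Rickard complex and its adjoint are inverse equivalences on the homotopy category of any integrable 2-representation \cite{CR,Ro}. Applied to the quotient acting on itself, this shows that $\Theta_i$ is invertible modulo $\cI_N$. An indecomposable 1-morphism $n\to n$ with $k$ strands acts nontrivially on the categorified simple module of highest weight $|n|+k$. So if it lies in $\cI_N$, then $k\ge N-|n|$.

In either case, let $\cJ_N$ be the ideal of 2-morphisms of $\Ud$ that factor through sums of objects $QZ$, with $Q$ in $\cI_N$ and $Z$ arbitrary. We claim that, for given $X$ and $Y$, it meets $\Hom(X,Y)$ trivially when $N\gg0$.

A map $X\to QZ$ factors through the unit $X\to QQ^\vee X$ of adjunction. So an element of $\cJ_N(X,Y)$ is a sum of composites
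\[
X\xrightarrow{\,hX\,}PX\xrightarrow{\;g\;}Y,
\]
where $P$ is an indecomposable in $\cI_N$, and $h\in\HOM(\one,P)$ and $g$ are homogeneous. By adjunction we may regard $g$ as an element of $\HOM(P,YX^\vee)$. The formula in (U3) is symmetric in the two words. So it suffices to show that, for a given word $W$, the lowest degree of $\HOM(P,W)$ tends to infinity with the number $k$ of strands of $P$.

We may assume that $P=B^{(k)}$ or $P=E^{(k/2)}F^{(k/2)}$. Consider a matching of the corresponding word with $W$. Boundedly many strands meet $W$, and erasing them changes the degree by $O(k)$. What remains consists of $c\le k/2$ caps with at most $\binom c2$ crossings.
\begin{itemize}
\item If $i$ is fixed, its degree is at least $-k^2/4$. The word contains $P$ with multiplicity $[k]!$, of top degree $k^2/2-O(k)$.
\item If $i$ is free, $c$ nested caps have degree $c^2+O(k)$, so its degree is at least $-O(k)$. The word contains $P$ with multiplicity $([k/2]!)^2$, of top degree $k^2/4-O(k)$.
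\end{itemize}
In both cases $\HOM(P,W)$ lies in degrees at least $k^2/4-O(k)$. This proves the claim.

Now let $X,Y$ be complexes bounded below, and consider the cone of the map of morphism complexes
\[
\Hom^\bullet(X,Y)\longrightarrow\Hom^\bullet(\Theta_iX,\Theta_iY).
\]
Its terms are products of morphism spaces. By the claim, it is the inverse limit of the same cones formed modulo $\cJ_N$. Those are acyclic, because $\Theta_i$ is invertible modulo $\cI_N$. The transition maps are surjective, so the limit is acyclic.
\end{proof}

\begin{cor}\label{cor:free}
\begin{enumerate}
\item If $i$ is fixed, then $\Theta_iB_i\simeq B_i\Theta_i$.
\item If $i$ is free, $a_{ij}=-1$ and $a_{\tau i,j}=0$, then $\hT_i\hR_{ij}\simeq B_j\hT_i$ and $\hR_{ji}\hT_i\simeq\hT_iB_j$.
\item If $i$ is free, $j$ is fixed and $a_{ij}=-1$, then $\hT_i\hR_{ij}\simeq\hR_{j,\tau i}\hT_i$.
\end{enumerate}
\end{cor}

\begin{proof}
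In each case the two sides have minimal models with the same terms. This is Corollary~\ref{cor:TB} for (1), and Proposition~\ref{prop:terms}(1) and its mirror for (2). For (3), use Proposition~\ref{prop:terms}(2) for $i$ and its mirror for $\tau i$.

The morphism spaces between consecutive terms are one-dimensional, by (N), (S) and Lemma~\ref{lem:strand}. The objects $B_i$, $B_j$ and the two-term complexes are indecomposable. By Proposition~\ref{prop:ff}, so are all these minimal models. Hence none of their differentials vanishes, and $(*)$ applies.
\end{proof}

\section{Pro of of the braid relations}

\subsection{Conjugation}

Let $\Phi$ be a composite of Rickard complexes, with normalized version $\widehat\Phi\one_\lambda=\Phi\one_\lambda\{s(\lambda)\}$. Let $w$ be its image in the relative Weyl group. Let $\mathcal{S}$ consist of the bounded complexes $X$ for which there is a bounded complex $\cT(X)$ with
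\[
\Phi X\simeq\cT(X)\Phi .
\]
Choose such an equivalence for each $X$. By Proposition~\ref{prop:ff}, $\mathcal{S}$ is closed under cones, and $\cT$ becomes a fully faithful exact functor on it. Since $K^b(\Ud)$ is Krull--Schmidt, $\mathcal{S}$ is closed under summands. It is also closed under composition, and there is a unique isomorphism $\cT(XY)\cong\cT(X)\cT(Y)$ compatible with the chosen equivalences. By uniqueness these isomorphisms are associative, so $\cT$ is a weak 2-functor.

\begin{lem}\label{lem:transport}
Suppose that $w\alpha_j=\alpha_l$, and that $\widehat\Phi B_j\simeq B_l\widehat\Phi$ and $\widehat\Phi B_{\tau j}\simeq B_{\tau l}\widehat\Phi$ in all weights. Then $\widehat\Phi\hT_j\simeq\hT_l\widehat\Phi$.
\end{lem}

\begin{proof}
We have $(w\lambda)_l=\lambda_j$. The functor $\cT$ takes a word $\lambda\to\mu$ in $B_j,B_{\tau j}$ to the corresponding word in $B_l,B_{\tau l}$, shifted by $\{s(\lambda)-s(\mu)\}$. By \eqref{eq:rec} and the Krull--Schmidt property, the same holds for products of divided powers. So $\cT$ takes each term of $K=\Theta_j\one_\lambda$ to the corresponding term of $L=\Theta_l\one_{w\lambda}\{s(\lambda)-s(r_j\lambda)\}$. We must show that $\Phi K\simeq L\Phi$.

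Let $K_r$ and $L_r$ be the quotient complexes formed by the first $r+1$ terms. Up to shift, $K_{r+1}$ is the cone of a nonzero morphism from $K_r$ to a shift of the next term, and the space of such morphisms is one-dimensional. The same holds for $L$. As $\cT$ is exact and faithful, we obtain by induction isomorphisms $\cT(K_r)\cong L_r$ compatible with the projections.

These give homotopy equivalences $f_r\colon\Phi K_r\to L_r\Phi$ that commute with the projections up to homotopy. The projections are split surjective in each degree. So we may change each $f_{r+1}$ in turn by a null-homotopic map, to make the squares commute strictly. In each degree the towers stabilize, and we obtain a chain map $f\colon\Phi K\to L\Phi$. In any finite range of degrees, its cone agrees with the contractible cone of $f_r$ for large $r$. So the minimal model of the cone is zero.
\end{proof}

\subsection{The relations of length two, three and four}

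\begin{proof}[Proof of Theorem~\ref{thm:B}]
We treat the three cases of Section~\ref{sec:satake}. Each equivalence below also holds with $(\tau i,\tau j)$ in place of $(i,j)$.

If $m_{ij}=2$, then $r_i\alpha_j=\alpha_j$, and $\hT_iB_j\simeq B_j\hT_i$ by Proposition~\ref{prop:orth}.

If $m_{ij}=3$, then $r_jr_i\alpha_j=\alpha_i$. By Proposition~\ref{prop:fixed} or Corollary~\ref{cor:free}(2),
\[
\hT_j\hT_iB_j\simeq\hT_j\hR_{ji}\hT_i\simeq B_i\hT_j\hT_i .
\]

If $m_{ij}=4$, with $i$ free and $j$ fixed, then $r_jr_ir_j\alpha_i=\alpha_{\tau i}$. By Proposition~\ref{prop:fixed} and Corollary~\ref{cor:free}(3),
\[
\hT_j\hT_i\hT_jB_i\simeq\hT_j\hT_i\hR_{ij}\hT_j\simeq\hT_j\hR_{j,\tau i}\hT_i\hT_j\simeq B_{\tau i}\hT_j\hT_i\hT_j .
\]

In each case, Lemma~\ref{lem:transport} gives the braid relation for the normalized complexes. The formal shifts on the two sides agree. Indeed, twice the total shift on either side is, respectively,
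\[
|\lambda_i|+|\lambda_j|,\qquad|\lambda_i|+|\lambda_j|+|(r_i\lambda)_j|,\qquad 2|\lambda_i|+\lambda_j+(r_i\lambda)_j .
\]
So the $\Theta_i$ satisfy the braid relations. They act invertibly on $K^b(\cV)$, by Theorem~\ref{thm:A} for fixed nodes and by \cite{CR,Ro} for free nodes.
\end{proof}

\subsection{The internal action}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $\Phi=\Theta_i$ and $\cT_i=\cT$. By Propositions~\ref{prop:orth} and~\ref{prop:fixed} and Corollary~\ref{cor:free}(1), every $B_j$ lies in $\mathcal{S}$ and has the stated image. So $\mathcal{S}$ is all of $K^b(\Ud)$. The same results show that every $B_j$ lies in the essential image of $\cT_i$. That image is closed under shifts, cones, summands and composition, so $\cT_i$ is an equivalence.

A composite of the $\cT_i$ is the 2-functor attached to the corresponding composite $\Phi$. By Proposition~\ref{prop:ff}, homotopy equivalent choices of $\Phi$ give isomorphic 2-functors. So the braid relations follow from Theorem~\ref{thm:B}.
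\end{proof}

\appendix

\section{Computation of $b_i^{(n)}b_jb_i$}\label{sec:app}

We prove \eqref{eq:bcb}. Let $u$ and $v$ denote left and right multiplication by $b_i$, applied to $b_j$. We must show that
\begin{equation}\label{eq:uv}
u^{(n)}v=v^{(n+1)}+[n]u^{(n+1)}+\epsilon_n[n-1]u^{(n-1)} .
\end{equation}
This is trivial for $n=0$.

If $i$ is free, \eqref{eq:serre} reads $(u-qv)(u-q^{-1}v)=0$. So it suffices to check \eqref{eq:uv} for $u=q^{\pm1}v$, where it becomes $q^{\pm n}[n+1]=1+q^{\pm(n+1)}[n]$.

Let $i$ be fixed, with parity $t$ on the left and $1-t$ on the right. Then \eqref{eq:serre} reads $(v-q^{-1}u)(v-qu)=1$. So we may write $u=[k]$ and $v=[k+1]$, treating $q^k$ as an invertible indeterminate. For $n\not\equiv t$, induction from \eqref{eq:rec} gives
\[
u^{(n)}=\frac{[k+n-1][k+n-3]\cdots[k-n+1]}{[n]!},
\]
and hence
\[
u^{(n+1)}=\frac{[k]}{[n+1]}\,u^{(n)},\qquad v^{(n+1)}=\frac{[k+n+1]}{[n+1]}\,u^{(n)} .
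\]
In this case \eqref{eq:uv} is the identity $[k+1][n+1]=[k+n+1]+[n][k]$.

For $n\equiv t$ and $n\ge1$, put $y=u^{(n-1)}$. Then
\[
u^{(n)}=\frac{[k]}{[n]}\,y,\qquad u^{(n+1)}=\frac{[k+n][k-n]}{[n][n+1]}\,y,\qquad v^{(n+1)}=\frac{[k+1][k+n]}{[n][n+1]}\,y .
\]
Now \eqref{eq:uv} follows from the two identities
\begin{align*}
[k+1]+[n][k-n]&=[n+1][k-n+1],\\
[k+n][k-n+1]+[n][n-1]&=[k][k+1].
\end{align*}

\end{document}
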